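# Stuttering Invariance in Computation Tree Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peled & Wilke proved that an LTL formula is insensitive to stuttering exactly when it can be written without the next state modality. We settle the corresponding problem for branching time. There is a CTL formula that is invariant under stuttering equivalence but is not equivalent to any CTL\* formula without next state modality.

This defect cannot be repaired by adding modalities. No set of invariant CTL\* modalities with bounded nesting of path quantifiers generates all invariant CTL\* formulas, even on finite Kripke structures, and regardless of whether divergence is observed. If divergence is observed, this remains so when the modalities may use arbitrary properties of paths. If it is not, then $\omega$-regular modalities of nesting depth two suffice, and they generate precisely the invariant fragment of ECTL\*.

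*Key words and phrases:* temporal logic, expressive completeness, stuttering equivalence, coloured traces, divergence.

## 1. Introduction

A specification that abstracts from internal activity should not depend on the number of steps a system spends in a state. The customary way to ensure this is to omit the next state modality $\mathsf X$. In linear time nothing is lost by doing so: Peled & Wilke [PW97] showed that every stutter-invariant LTL formula has an equivalent without $\mathsf X$. Etessami [Ete00] later reduced the cost of their translation.

In branching time the same restriction turns $\mathsf{CTL}^*$ [EH86] into $\mathsf{CTL}^*_{-\mathsf X}$. Browne, Clarke & Grumberg [BCG88] identified the equivalence that this logic induces on finite Kripke structures as *stuttering equivalence*. De Nicola & Vaandrager [DV95] introduced a *divergence blind* variant, which corresponds to branching bisimulation equivalence [GW96]. Van Glabbeek, Luttik & Trčka [GLT09] treated both variants on arbitrary Kripke structures by means of *coloured traces*. They also added a modality $\infty$ to the logic, so as to capture a third variant, with *explicit divergence*.

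These results say which *states* the logics distinguish. They do not say which *properties* the logics define. Can every invariant $\mathsf{CTL}^*$ formula be written without $\mathsf X$? If not, which invariant modalities have to be added? For strong bisimulation equivalence, expressive completeness theorems are known for the $\mu$-calculus [JW96] and for $\mathsf{CTL}^*$ [MR03].

We first give a short counterexample to the literal analogue of the Peled–Wilke theorem. It is modelled on the *tangle* operator, with which Dawar & Otto [DO09] completed modal logic on finite transitive frames. Stuttering invariance in branching time is also the subject of a thesis by Gross [Gro08], which we have not been able to consult. We therefore claim no priority for the bare existence of a counterexample.

In view of [DO09] and [GLT09], one would expect that adding the missing operator closes the gap. Our main result is that it does not, and that no other addition of this kind does. For each $k$ there is an invariant $\mathsf{CTL}^*$ formula that cannot be composed out of invariant $\mathsf{CTL}^*$ modalities with at most $k$ nested path quantifiers each. Infinitely many modalities may be admitted, and they may be composed to any depth. The result holds for all three variants of stuttering equivalence. It differs from the theorem of Rabinovich & Maoz [RM01] that $\mathsf{CTL}^*$ has no finite basis, since both $\mathsf{CTL}^*$ and $\mathsf{CTL}^*_{-\mathsf X}$ *are* generated by modalities with a single path quantifier.

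The proof uses formulas that certify their own invariance. Such a formula contains a test that is not invariant. It also asserts, by applying that same test further along the structure, that certain states are inequivalent, and this inequivalence makes the test reliable. A modality of small depth cannot perceive the inequivalence. Being invariant, it must then behave as if the states had been identified.

Finally, we consider modalities from outside $\mathsf{CTL}^*$, and find that the answer depends on divergence. When divergence is observed, no bounded depth suffices, whatever properties of paths are allowed. In the divergence blind case we obtain a complete logic by enriching coloured traces with information on transitions that a path passes without taking them.

## 2. CTL\*, stuttering equivalence and modalities

Let $\mathbf{AP}$ be an infinite set of atomic propositions. A *Kripke structure* $(S,\mathcal L,\to)$ has a set $S$ of states, a labelling $\mathcal L:S\to2^{\mathbf{AP}}$ and a transition relation ${\to}\subseteq S\times S$. It is *total* if each state has a successor. A path is *maximal* if it is infinite or ends in a state without successors. A *sink* is a state whose only transition is a self-loop. States of different structures are compared in their disjoint union.

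**Definition 2.1.** *Formulas* are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists\Lambda(\varphi_1,\dots,\varphi_m),$$
where $p\in\mathbf{AP}$ and $\Lambda$ is any set of finite or infinite words over $\{0,1\}^m$. The *word* of a path lists, for each of its states, the truth values of $\varphi_1,\dots,\varphi_m$. We put $s\models\exists\Lambda(\varphi_1,\dots,\varphi_m)$ iff the word of some maximal path from $s$ is in $\Lambda$. The *depth* of a formula is the nesting depth of $\exists$ in it.

Requiring each $\Lambda$ to be *regular*, that is, the union of a regular and an $\omega$-regular language, gives $\mathsf{ECTL}^*$ [VW84]. Requiring it to be definable in LTL gives $\mathsf{CTL}^*$, for which we use the usual notation with $\mathsf X,\mathsf U,\mathsf F,\mathsf G$ and $\forall$. Here $\mathsf X\psi$ is false on a path of one state. The logic $\mathsf{CTL}^*_\infty$ of [GLT09] extends $\mathsf{CTL}^*_{-\mathsf X}$ with a path formula $\infty$ that holds on the infinite paths. All our conjunctions are finite.

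**Definition 2.2** ([GLT09]). A *colouring* is a function $\mathcal C$ with domain $S$. The *coloured trace* of a path is its sequence of colours, with each maximal block of equal colours contracted to one. It is *complete* if the path is maximal, and *divergent* if it is finite although the path is infinite.

A colouring is *[fully] consistent* if equally coloured states have equal labels and equal sets of [complete] coloured traces. We write

- $s\approx_{dbs}t$ if some consistent colouring gives $s$ and $t$ the same colour;
- $s\approx_st$ if some fully consistent colouring does;
- $s\approx_\Delta t$ if some consistent colouring does in which equally coloured states also have the same divergent coloured traces.

We check colourings by the following criterion, from Section 2 of [GLT09].

**Lemma 2.3.** *If equally coloured states have the same label and the same coloured traces of length two, then the colouring is consistent. If they also have the same complete coloured traces of length one, then it is fully consistent.* ∎

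A formula is *$\approx$-invariant* if it has the same truth value in any two states related by $\approx$. We also take the following facts from [GLT09]. One has ${\approx_\Delta}\subseteq{\approx_s}\subseteq{\approx_{dbs}}$, and the first two coincide on total structures. Formulas of $\mathsf{CTL}^*_{-\mathsf X}$ are $\approx_s$-invariant, and those of $\mathsf{CTL}^*_\infty$ are $\approx_\Delta$-invariant. Formulas built with only Boolean connectives and $\exists(\varphi\,\mathsf U\,\varphi')$ are $\approx_{dbs}$-invariant.

**Definition 2.4.** A *modality* is a formula $M$ with a list $p_1,\dots,p_m$ of its atomic propositions. We write $M[\theta_1,\dots,\theta_m]$ for the result of substituting $\theta_i$ for $p_i$. For a set $\mathcal M$ of modalities, $\mathsf{TL}(\mathcal M)$ is the least set of formulas that contains $\mathbf{AP}$ and is closed under the Boolean connectives and under substitution into members of $\mathcal M$. A modality is *admissible* if it is $\approx_s$-invariant on total structures.

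Invariance under any of the three equivalences implies admissibility. Both $\mathsf{CTL}^*_{-\mathsf X}$ and $\mathsf{CTL}^*_\infty$ are of the form $\mathsf{TL}(\mathcal M)$ for a set $\mathcal M$ of admissible modalities of depth one.

To *relabel* a structure by $\theta_1,\dots,\theta_m$ is to give each state $s$ the label $\{p_i\mid s\models\theta_i\}$. Then $M[\theta_1,\dots,\theta_m]$ holds in a state iff $M$ holds there after relabelling. A [fully] consistent colouring stays so under relabelling by formulas that are constant on each colour. Hence the $\approx_{dbs}$-invariant formulas are closed under substitution, and so are the $\approx_s$-invariant ones.

## 3. Invariant formulas that need the next state modality

For $i=1,2$ let $e_i=\exists\mathsf X(\neg p\wedge q_i)$. We define three modalities in $p,q_1,q_2$:
$$\begin{aligned}
J&=\exists(p\,\mathsf U\,(p\wedge e_1\wedge e_2)),\\
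J^+&=J\vee\exists(\mathsf Gp\wedge\mathsf{GF}e_1\wedge\mathsf{GF}e_2),\\
J^-&=J\wedge\neg\exists\mathsf Gp.
\end{aligned}$$
The formula $J$ is not invariant, because the two exits of a state with a self-loop can be spread over a cycle. The other two formulas correct this in opposite ways. Note that $J^-$ is a CTL formula.

**Lemma 3.1.** *$J^+$ is $\approx_{dbs}$-invariant and $J^-$ is $\approx_s$-invariant.*

*Proof.* Call a set $Y$ of $p$-states *tangled* if, for $i=1,2$, each state of $Y$ has a path inside $Y$ to a state satisfying $e_i$. Then $s\models J^+$ iff a path of $p$-states leads from $s$ into a tangled set. For "only if", take a single state satisfying $p\wedge e_1\wedge e_2$, or the states on a path witnessing the second disjunct. For "if", move inside $Y$ to states satisfying $e_1$ and $e_2$ in turn. This either meets a state satisfying both or produces an infinite path.

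Let $\mathcal C$ be consistent and $Y$ tangled, and let $Y'$ consist of all states with a colour occurring in $Y$. Consider a path that runs inside $Y$ and then steps to a state satisfying $\neg p\wedge q_i$. Any path with the same coloured trace runs inside $Y'$ until it steps to such a state. So $Y'$ is tangled. If $\mathcal C(s)=\mathcal C(t)$, a path of $p$-states from $s$ into $Y$ likewise yields one from $t$ into $Y'$. This proves the first statement. The second follows because $J^-$ is equivalent to $J^+\wedge\neg\exists\mathsf Gp$. ∎

**Theorem 3.2.** *Let $\mathcal M$ be a set of admissible modalities of depth at most one. No formula of $\mathsf{TL}(\mathcal M)$ agrees with $J^+$, or with $J^-$, on all finite total Kripke structures. In particular, neither formula can be expressed in $\mathsf{CTL}^*_{-\mathsf X}$ or $\mathsf{CTL}^*_\infty$.*

*Proof.* We start with an observation on the members $M$ of $\mathcal M$.

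*Claim.* Let $u$ and $v$ each have finitely many maximal paths, all of which reach a sink. If they have the same complete $\mathcal L$-coloured traces, then they agree on $M$.

*Proof of claim.* A new state with the label of $u$, and with $u$ as its only successor, is $\approx_s$-equivalent to $u$. Replace it by a state $u^*$ with the same label, leading to a separate copy of each maximal path from $u$. This preserves the label sequences of maximal paths, and hence $M$. Construct $v^*$ likewise. Give $u^*$ and $v^*$ one fresh colour, and colour each of the other states by the $\mathcal L$-coloured trace of its unique maximal path. Lemma 2.3 yields $u^*\approx_sv^*$, which proves the claim.

Now take two sinks, labelled $q_1$ and $q_2$, and states $s_i,t_i$ labelled $p$, for $i\ge0$. Let $s_{i+1}\to s_i$ and $t_i\to s_i$. Let $s_i$ have a transition to the first sink if $i$ is even and to the second if $i$ is odd, and let $t_i$ have transitions to both. Each state reaches only finitely many states. Both $J^+$ and $J^-$ hold in all $t_i$ and in no $s_i$.

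We show by induction that each $\theta\in\mathsf{TL}(\mathcal M)$ is constant on $\{s_i,t_i\mid i\ge h\}$ for some $h$. Only the case $\theta=M[\theta_1,\dots,\theta_m]$ needs an argument. Choose $h$ that works for all $\theta_j$, and relabel by these formulas. For $i>h$, both $s_i$ and $t_i$ now have the same complete $\mathcal L$-coloured traces as $s_{h+1}$. By the claim, $h+1$ works for $\theta$. ∎

## 4. Formulas that certify their own invariance

Fix $n\ge2$. We use propositions $a,b,c,d_0,\dots,d_n$, called *sorts*, and propositions $x_0,x_1$, called *variables*. The *permitted changes* of sort are
$$d_0\leadsto b,\qquad d_0\leadsto c,\qquad c\leadsto d_n,\qquad d_i\leadsto d_{i-1}\quad(1\le i\le n),$$
together with $d_n\leadsto d_0$ in Section 6, and $c\leadsto a$ in Section 7. With $p,q$ ranging over sorts, let
$$\mathit{wf}=\forall\Big(\mathsf G\bigvee_p\big(p\wedge\bigwedge_{q\ne p}\neg q\big)\wedge\bigwedge_p\mathsf G\big(p\to\mathsf Gp\vee(p\,\mathsf U\bigvee_{p\leadsto q}q)\big)\wedge\bigvee_p\mathsf{FG}p\Big).$$
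This says that each reachable state has exactly one sort, and that along each path the sort changes finitely often, and only as permitted. The formula is inherited by successors. It depends only on $\mathcal L$-coloured traces, so it is $\approx_{dbs}$-invariant.

**Definition 4.1.** A formula is *guarded* if it has the form $\exists(d_0\,\mathsf U\,(c\wedge\chi))$ or $\exists(d_0\,\mathsf U\,(b\vee(c\wedge\chi)))$, where variables occur in the state formula $\chi$ only within subformulas $d_0\wedge x_j$.

To evaluate a guarded formula in a state $u$, one needs the values of the variables only in those $d_0$-states that $u$ reaches via a $c$-state. Below, $j$ ranges over $\{0\}$ or over $\{0,1\}$, and $\rho[\alpha]$ is $\rho$ with each $x_j$ replaced by $\alpha_j$.

**Lemma 4.2.** *Let $\approx$ be $\approx_{dbs}$ or $\approx_s$. Let $\rho_j,\sigma_j$ be guarded $\approx$-invariant formulas, and let $\alpha_j$ be any formulas without variables. Suppose that $\rho_j[\alpha]\to\alpha_j$ and $\alpha_j\to\sigma_j[\alpha]$ hold in every state satisfying $\mathit{wf}\wedge d_0$. Then*
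$$\varphi=\mathit{wf}\wedge d_0\wedge\alpha_0\wedge\forall\mathsf G\Big(d_0\to\bigwedge_j(\sigma_j[\alpha]\to\rho_j[\alpha])\Big)$$
*is $\approx$-invariant.*

*Proof.* Let $s\models\varphi$, and let $\mathcal C$ be a [fully] consistent colouring with $\mathcal C(s)=\mathcal C(t)$. Let $\Gamma$ be the set of colours of the $d_0$-states reachable from $s$. Every state with a colour in $\Gamma$ satisfies $\mathit{wf}\wedge d_0$, and the $d_0$-states it reaches again have colours in $\Gamma$.

For $D,D'\in\Gamma$ write $D'\prec D$ if some state of colour $D$ reaches a state of colour $D'$ via a $c$-state. By consistency, every state of colour $D$ then does. An infinite descending chain would thus yield a path from $s$ with infinitely many changes of sort. So $\prec$ is well-founded.

We prove by induction on $D\in\Gamma$ that, for each $j$, the three formulas $\rho_j[\alpha]$, $\alpha_j$ and $\sigma_j[\alpha]$ take one and the same value in all states of colour $D$.

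Reinterpret $x_j$ to hold in exactly those states that satisfy $\alpha_j$ and have a colour $D'\prec D$. By induction, $x_j$ is constant on each colour, so $\mathcal C$ is still [fully] consistent. Hence $\rho_j$ and $\sigma_j$ are constant on the states of colour $D$. As they are guarded, they agree there with $\rho_j[\alpha]$ and $\sigma_j[\alpha]$. Some state of colour $D$ is reachable from $s$, and therefore satisfies $\sigma_j[\alpha]\to\rho_j[\alpha]$. Consequently all states of colour $D$ do. The two assumed implications complete the induction step.

It follows that $t$ satisfies each conjunct of $\varphi$. ∎

## 5. Nested traces

We next describe changes to a structure that no formula of depth $k$ can detect. The equivalences involved, and the processes that separate them, are variants of those in [HM85] and [KS90]. All structures in this section are total.

**Definition 5.1.** Put $s\equiv_0t$ iff $\mathcal L(s)=\mathcal L(t)$. Let $\mathrm{Tr}_k(s)$ be the set of sequences of $\equiv_k$-classes along the infinite paths from $s$, without any contraction. Put $s\equiv_{k+1}t$ iff $\mathrm{Tr}_k(s)=\mathrm{Tr}_k(t)$.

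Clearly $\equiv_{k+1}$ refines $\equiv_k$. By induction on $k$, states related by $\equiv_k$ agree on all formulas of depth at most $k$.

**Lemma 5.2.** *Let $R$ be a relation such that, for each $(s,t)\in R$, either $s\equiv_kt$, or $s$ and $t$ have the same label and every transition of either is matched by a transition of the other with the targets related by $R$. Then $R\subseteq{\equiv_k}$.*

*Proof.* We have $R\subseteq{\equiv_0}$. Suppose that $R\subseteq{\equiv_j}$ with $j<k$, and let $(s,t)\in R$. Match a path from $s$ or $t$ step by step within $R$. If a pair in $\equiv_k$ is reached, match the remainder using ${\equiv_k}\subseteq{\equiv_{j+1}}$. Thus $\mathrm{Tr}_j(s)=\mathrm{Tr}_j(t)$. ∎

**Lemma 5.3.** *Let $s\to u$ and $u\equiv_kv$, with $s$ not reachable from $v$. If the transition $s\to u$ is replaced by $s\to v$, then every state $w$ is $\equiv_k$-equivalent to its copy $w'$ in the new structure.*

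*Proof.* The part reachable from $v$ is unchanged, so $u\equiv_kv'$. Apply Lemma 5.2 to the relation consisting of $(u,v')$ and all pairs $(w,w')$. ∎

**Definition 5.4.** A *ladder* over states $A_0,B_0$ consists of states $A_i,B_i$, for $1\le i\le n$, whose transitions are
$$A_i\to B_{i-1},\qquad B_i\to B_{i-1},\qquad B_i\to A_{i-1}.$$
In addition, $A_n$ and $B_n$ may have one further common successor.

**Lemma 5.5.** *If in a ladder $\mathcal L(A_i)=\mathcal L(B_i)$ for $1\le i\le n$, then $A_n\equiv_{n-1}B_n$.*

*Proof.* We show $A_i\equiv_{i-1}B_i$ by induction on $i$. The case $i=1$ is given, so suppose it holds for some $i<n$. Every successor of $A_i$ is a successor of $B_i$, so $\mathrm{Tr}_j(A_i)\subseteq\mathrm{Tr}_j(B_i)$ for all $j<i$. The only successor of $B_{i+1}$ that $A_{i+1}$ lacks is $A_i$, and both have the successor $B_i$. Hence, for $j<i$, $A_{i+1}\equiv_jB_{i+1}$ implies $A_{i+1}\equiv_{j+1}B_{i+1}$. Starting from $j=0$ we obtain $A_{i+1}\equiv_iB_{i+1}$. ∎

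A deeper formula does tell $A_n$ and $B_n$ apart. Define
$$P_0=d_0\wedge x_0,\qquad P_i=d_i\wedge\neg\exists(d_i\,\mathsf U\,P_{i-1})\quad(1\le i\le n).$$

**Observation 5.6.** *Let $A_i$ and $B_i$ have sort $d_i$ for $0\le i\le n$, and let the further successor, if any, have sort $d_0$. If $A_0\models x_0$ and $B_0\not\models x_0$, then $A_i\models P_i$ and $B_i\not\models P_i$ for all $i$.*

This follows by induction, as $B_i$ has a successor satisfying $P_{i-1}$ and $A_i$ has none.

## 6. Adding CTL\* modalities

**Theorem 6.1.** *For every $k\ge1$ there is a $\approx_{dbs}$-invariant $\mathsf{CTL}^*$ formula $\varphi$ with the following property. If $\mathcal M$ is any set of admissible $\mathsf{CTL}^*$ modalities of depth at most $k$, then no formula of $\mathsf{TL}(\mathcal M)$ agrees with $\varphi$ on all finite total Kripke structures.*

Take $n=k+1$ and permit $d_n\leadsto d_0$. The formula will count modulo two, by asking for a path that alternates between two kinds of behaviour. Potthoff [Pot95] used such alternation to count in first-order logic on ordered binary trees. Define
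$$\begin{aligned}
\lambda&=d_0\,\mathsf U\,\big(c\,\mathsf U\,(c\wedge\mathsf Xc\wedge\exists\mathsf Xd_n)\big),\\
\psi&=\mathsf Fb\wedge\mathsf G\neg d_1\wedge\mathsf G\Big((d_0\wedge\mathsf Xc)\to\big(\lambda\leftrightarrow\neg\mathsf X(\neg d_0\,\mathsf U\,(d_0\wedge\lambda))\big)\Big),\\
\alpha_0&=\exists(\psi\wedge\neg\lambda),\qquad\alpha_1=\exists(\psi\wedge\lambda).
\end{aligned}$$
Consider a state $u$ satisfying $\mathit{wf}\wedge d_0$. A *round* is a finite path whose sequence of sorts is in $d_0^+c^+d_n^+$. It is *slow* if the state at one of its $c$-positions other than the last has a $d_n$-successor, and *fast* otherwise.

A maximal path from $u$ satisfies $\mathsf Fb\wedge\mathsf G\neg d_1$ iff it consists of finitely many rounds, a final block of $d_0$-states, and then $b$-states. At a $d_0$-position of such a path, $\lambda$ holds iff the position belongs to a slow round. So $\psi$ adds that slow and fast rounds alternate and that the last round, if there is one, is slow. Therefore:

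- $u\models\alpha_0$ iff $u\models\exists(d_0\,\mathsf U\,b)$ or some fast round from $u$ is followed by a $d_0$-state satisfying $\alpha_1$;
- $u\models\alpha_1$ iff some slow round from $u$ is followed by a $d_0$-state satisfying $\alpha_0$.

We bound these conditions by guarded $\approx_{dbs}$-invariant formulas $\rho_j$ and $\sigma_j$:
$$\begin{aligned}
N_j&=d_n\wedge\exists(d_n\,\mathsf U\,(d_0\wedge x_j)),\\
H&=c\wedge\exists\big(c\,\mathsf U\,(c\wedge\exists(c\,\mathsf U\,N_0)\wedge\neg\exists(c\,\mathsf U\,P_n))\big),\\
\rho_0&=\exists\big(d_0\,\mathsf U\,(b\vee(c\wedge\exists(c\,\mathsf U\,d_n)\wedge\neg\exists(c\,\mathsf U\,(d_n\wedge\neg N_1))))\big),\\
\sigma_0&=\exists\big(d_0\,\mathsf U\,(b\vee(c\wedge\exists(c\,\mathsf U\,N_1)))\big),\\
\rho_1&=\exists\big(d_0\,\mathsf U\,(c\wedge\exists(H\,\mathsf U\,P_n))\big),\\
\sigma_1&=\exists\big(d_0\,\mathsf U\,(c\wedge\exists(c\,\mathsf U\,N_0))\big).
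\end{aligned}$$

**Lemma 6.2.** *These formulas satisfy the hypotheses of Lemma 4.2.*

*Proof.* The implications $\alpha_j\to\sigma_j[\alpha]$ follow by forgetting whether a round is fast or slow.

Suppose $\rho_0[\alpha]$ holds. If $b$ is reached through $d_0$-states, then $\alpha_0$ holds. Otherwise consider the $c$-state provided by $\rho_0$, and take a shortest path from it through $c$-states to a $d_n$-state. That state satisfies $N_1[\alpha]$, and by minimality the resulting round is fast. So $\alpha_0$ holds.

Suppose $\rho_1[\alpha]$ holds. Let $v$ be the last $c$-state on the path witnessing $H\,\mathsf U\,P_n$. It has a successor satisfying $P_n[\alpha]$, which is a $d_n$-state. As $v\models H[\alpha]$, a path of $c$-states leads from $v$ to a state $v'$ that satisfies $\exists(c\,\mathsf U\,N_0[\alpha])$ but not $\exists(c\,\mathsf U\,P_n[\alpha])$. Hence $v'\ne v$, so the round through $v$ and $v'$ is slow. Thus $\alpha_1$ holds. ∎

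Let $\varphi$ be the $\approx_{dbs}$-invariant formula given by Lemma 4.2. We evaluate it on the following total structure K, in which each state is labelled by its sort only.

There are a sink of sort $b$, a sink $T_{-1}$ of sort $d_0$, and a state $T_0$ of sort $d_0$ with a transition to the $b$-sink. Each *level* $l\ge1$ has its own states: $T_l$ of sort $d_0$, two states $y,z$ of sort $c$, and a ladder over $A_0=T_{l-1}$ and $B_0=T_{l-2}$, with $A_i,B_i$ of sort $d_i$. The remaining transitions of level $l$ are
$$T_l\to y,\qquad y\to A_n,\qquad y\to z,\qquad z\to B_n,\qquad A_n\to T_{l-1},\qquad B_n\to T_{l-1}.$$
Every state satisfies $\mathit{wf}$ and reaches only finitely many states.

**Lemma 6.3.** *For $l\ge0$ we have $T_l\models\varphi$ iff $l$ is even.*

*Proof.* It suffices to show that each of $\rho_j[\alpha]$, $\alpha_j$ and $\sigma_j[\alpha]$ holds in $T_l$ iff $l\ge0$ and $l\equiv j\pmod2$. This is clear for $l\le0$. For $l\ge1$ we use induction and Lemma 6.2.

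Both $A_n$ and $B_n$ satisfy $N_j[\alpha]$ iff $l-1\equiv j\pmod 2$. So $\sigma_j[\alpha]$ fails in $T_l$ if $l\not\equiv j\pmod 2$, and $\rho_0[\alpha]$ holds if $l$ is even. If $l$ is odd, then $A_0\models\alpha_0$ and $B_0\not\models\alpha_0$. By Observation 5.6, $P_n[\alpha]$ holds in $A_n$ and fails in $B_n$. Hence $y\models H[\alpha]$, with witness $z$, and $T_l\models\rho_1[\alpha]$. ∎

Call a formula *stable from $h$* if it has the same value in any two states that have the same sort and lie on levels at least $h$. Call it *stable* if it is stable from some $h\ge1$. When K is relabelled or modified, "sort" and "level" keep their original meaning.

**Lemma 6.4.** *Give K a labelling in which all atomic propositions are stable from $h$. Obtain $\mathrm K^-$ by replacing, on every level $l\ge h$, the two transitions of $y$ by the single transition $y\to B_n$. Then every $\mathsf{CTL}^*$ formula is stable in $\mathrm K^-$.*

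*Proof.* By induction it suffices to treat $\exists\Lambda(\varphi_1,\dots,\varphi_m)$ with the $\varphi_i$ stable. Increasing $h$, we may assume that they are stable from $h$.

For $l\ge h$, a path from $T_l$ reads one of two words before it arrives at the next $d_0$-state, and these words do not depend on $l$. The word $w_1$, of the path $T_l,y,B_n$, leads to $T_{l-1}$. The word $w_2$, of the paths that descend the ladder, leads to $T_{l-1}$ as well as to $T_{l-2}$. Let $W_j$ consist of all concatenations, in any order, of $i_1$ factors $w_1$ and $i_2$ factors $w_2$ such that
$$i_1+i_2\le j\le i_1+2i_2.$$
Write $\mathrm{Wd}(s)$ for the set of words of the maximal paths from $s$. For $l>h$ every maximal path from $T_l$ visits $T_h$ or $T_{h+1}$, so
$$\mathrm{Wd}(T_l)=W_{l-h}\,\mathrm{Wd}(T_h)\ \cup\ W_{l-h-1}\,\mathrm{Wd}(T_{h+1}).\tag{1}$$

Languages definable in LTL are aperiodic (see [DG08]). So there is a morphism $\mu$ into a finite monoid, say of size $\kappa$, with two properties. First, $\mu(w)^\kappa=\mu(w)^{\kappa+1}$ for all $w$. Second, replacing a prefix of an infinite word by one with the same image does not affect membership of $\Lambda$.

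We show that $\mu(W_j)\subseteq\mu(W_{j+1})$ for large $j$. Let $w\in W_j$ have parameters $i_1,i_2$. If $j<i_1+2i_2$, then $w\in W_{j+1}$. So let $j=i_1+2i_2$.

- If $i_2<\kappa$ and $j$ is large, then $w$ has $\kappa$ consecutive factors $w_1$. Inserting one more gives a word of $W_{j+1}$ with the same image.
- If $i_2\ge\kappa$, then two of the prefixes of $w$ consisting of $0,\dots,\kappa$ factors have the same image. Repeating the $g$ factors between them, where $1\le g\le\kappa$, preserves the image. The new parameters satisfy $i_1'+i_2'=i_1+i_2+g\le j$ and $i_1'+2i_2'\ge j+1$. So the new word is in $W_{j+1}$.

As the monoid is finite, $\mu(W_j)$ is eventually constant. By (1) there is an $h'\ge h$ such that, for each finite word $w$, whether $w\,\mathrm{Wd}(T_l)$ meets $\Lambda$ is independent of $l\ge h'$.

From a state of level $l\ge h'+2$, every maximal path leaves that level for $T_{l-1}$ or $T_{l-2}$. The set of words that can be read before this happens depends only on the sort of the state. So the formula is stable from $h'+2$. ∎

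*Proof of Theorem 6.1.* By Lemma 6.3, $\varphi$ is not stable in K. Since each state of K lies in a finite total substructure closed under successors, it suffices to show that every formula of $\mathsf{TL}(\mathcal M)$ is stable in K.

Atomic propositions and Boolean connectives are immediate. Consider $M[\theta_1,\dots,\theta_m]$ with all $\theta_i$ stable from $h$, and relabel K by the $\theta_i$. On a level $l\ge h$ we make two changes.

First, redirect $y\to A_n$ to $B_n$. By Lemma 5.5 we have $A_n\equiv_kB_n$, so by Lemma 5.3 this preserves the value of $M$ in every state.

Second, delete $y\to z$. In the disjoint union of the structures before and after the deletion, give both copies of $y$ and of $z$ one colour, and give every other state and its copy a colour of their own. This colouring is fully consistent by Lemma 2.3. As $M$ is admissible, its values are again preserved.

Making these changes on all levels $l\ge h$ produces $\mathrm K^-$. Only finitely many of them affect the part reachable from any given state. So $M$ has the same values in the relabelled K as in $\mathrm K^-$, where it is stable by Lemma 6.4. ∎

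The formula $\varphi$ is invariant under all three equivalences, and invariance under any of them implies admissibility. We conclude:

**Corollary 6.5.** *Let $\approx$ be $\approx_{dbs}$, $\approx_s$ or $\approx_\Delta$. There is no set $\mathcal M$ of $\approx$-invariant $\mathsf{CTL}^*$ modalities of bounded depth such that $\mathsf{TL}(\mathcal M)$ expresses all $\approx$-invariant $\mathsf{CTL}^*$ formulas. Nor can these formulas all be expressed by adding finitely many $\approx$-invariant $\mathsf{CTL}^*$ modalities to $\mathsf{CTL}^*_{-\mathsf X}$ or $\mathsf{CTL}^*_\infty$.* ∎

## 7. Adding arbitrary modalities

The preceding proof exploits the inability of LTL to count. This suggests allowing stronger properties of paths in the modalities. When divergence is observed, that does not help.

**Theorem 7.1.** *For every $k\ge1$ there is a $\approx_s$-invariant $\mathsf{CTL}^*$ formula $\varphi$ with the following property. If $\mathcal M$ is any set of admissible modalities of depth at most $k$, with no restriction on the languages $\Lambda$, then no formula of $\mathsf{TL}(\mathcal M)$ agrees with $\varphi$ on all countable total Kripke structures.*

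Take $n=k+1$, and this time permit $c\leadsto a$ instead of $d_n\leadsto d_0$. We use the single variable $x_0$. Let
$$R_0=d_0\wedge x_0,\qquad R_i=d_i\wedge\exists(d_i\,\mathsf U\,R_{i-1})\quad(1\le i\le n),\qquad Q=R_n\wedge P_n,$$
and define
$$\begin{aligned}
\alpha_0&=\exists\big(((c\wedge\mathsf Xd_n)\to\exists\mathsf Xa)\ \mathsf U\ b\big),\\
\rho_0&=\exists\big(d_0\,\mathsf U\,(b\vee(c\wedge J^-[\,c\wedge\exists(c\,\mathsf U\,Q),\,a,\,Q\,]))\big),\\
\sigma_0&=\exists\big(d_0\,\mathsf U\,(b\vee(c\wedge J^+[\,c,\,a,\,R_n\,]))\big).
\end{aligned}$$
The formulas $\rho_0$ and $\sigma_0$ are guarded, and they are $\approx_s$-invariant by Lemma 3.1.

In a state satisfying $\mathit{wf}\wedge d_0$, the formula $\alpha_0$ asks for a path to $b$ that leaves each block of $c$-states from a state with an $a$-successor. Such a path either stays in sort $d_0$ until it reaches $b$, or passes through the sorts $c,d_n,\dots,d_1$ to a $d_0$-state that again satisfies $\alpha_0$. So in these states $\alpha_0$ is equivalent to
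$$\exists\big(d_0\,\mathsf U\,(b\vee(c\wedge J[\,c,\,a,\,R_n[\alpha]\,]))\big).$$
There this formula is implied by $\rho_0[\alpha]$ and implies $\sigma_0[\alpha]$. Let $\varphi$ be the $\approx_s$-invariant formula given by Lemma 4.2.

We use a structure with sinks $\mathbf a$ and $\mathbf b$ of sorts $a$ and $b$, a sink $F_0$ of sort $d_0$, and a state $G_0$ of sort $d_0$ with $G_0\to\mathbf b$. Each level $l\ge1$ has the following states of its own:

- a ladder over $A_0=G_{l-1}$ and $B_0=F_{l-1}$, without further successor, and a chain $Z_n\to\dots\to Z_1\to F_{l-1}$, where $A_i,B_i,Z_i$ have sort $d_i$;
- states $F_l$ and $G_l$ of sort $d_0$;
- states $y,y'$ and $z_i,z_i'$ for $i\ge0$, all of sort $c$.

The remaining transitions are as follows.

| State | Successors | State | Successors |
|---|---|---|---|
| $F_l$ | $y$ | $G_l$ | $y'$ |
| $y$ | $z_0,z_2,z_4,\dots$ | $y'$ | $\mathbf a,\ A_n,\ z_0',z_2',z_4',\dots$ |
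| $z_0$ | $z_1,\ \mathbf a$ | $z_0'$ | $z_1',\ \mathbf a$ |
| $z_1$ | $z_0,\ Z_n$ | $z_1'$ | $z_0',\ B_n$ |
| $z_i$, even $i\ge2$ | $z_{i-1},\ \mathbf a$ | $z_i'$, even $i\ge2$ | $z_{i-1}',\ \mathbf a$ |
| $z_i$, odd $i\ge3$ | $z_{i-1},\ B_n$ | $z_i'$, odd $i\ge3$ | $z_{i-1}',\ B_n$ |

Each state is labelled by its sort, and satisfies $\mathit{wf}$.

**Lemma 7.2.** *For all $l$ we have $G_l\models\varphi$ and $F_l\not\models\varphi$.*

*Proof.* It suffices to show that $G_l\models\rho_0[\alpha]$ and $F_l\not\models\sigma_0[\alpha]$. This is clear for $l=0$. For $l\ge1$, by induction $\alpha_0$ holds in $G_{l-1}$ and fails in $F_{l-1}$. So $R_n[\alpha]$ holds in $A_n$ and $B_n$ but not in $Z_n$. By Observation 5.6, $Q[\alpha]$ holds in $A_n$ but not in $B_n$.

Thus $c\wedge\exists(c\,\mathsf U\,Q[\alpha])$ holds in $y'$ and in none of its successors. These include $\mathbf a$ and $A_n$, so $G_l\models\rho_0[\alpha]$.

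Among $y$ and the $z_i$, only the $z_i$ with odd $i\ge3$ have a successor satisfying $R_n[\alpha]$. None of them has an $a$-successor, and a path visits them only finitely often. So $F_l\not\models\sigma_0[\alpha]$. ∎

*Proof of Theorem 7.1.* Call a formula *uniform from $h$* if, on each level $l\ge h$, any two states of the same sort agree on it. By Lemma 7.2, $\varphi$ is not uniform from any $h$. We show that every formula of $\mathsf{TL}(\mathcal M)$ is uniform from some $h$.

Consider $M[\theta_1,\dots,\theta_m]$ with all $\theta_i$ uniform from $h\ge1$, and relabel by the $\theta_i$. We modify the structure without changing the value of $M$ in any state.

On each of the levels $h+1,\dots,h+k$, first redirect $y'\to A_n$ to $B_n$. This preserves $M$ by Lemmas 5.5 and 5.3. Then delete $y'\to\mathbf a$ and $y'\to B_n$. To justify the deletion, give one colour to $y'$ and all $z_i'$ of that level, before and after the deletion, and give every other state and its copy a colour of their own. From each state of the shared colour one can reach $\mathbf a$, reach $B_n$, or stay in that colour forever, and there are no other exits. So the colouring is fully consistent, and $M$ is preserved because it is admissible.

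*Claim.* In the resulting structure, $F_{h+j}\equiv_jG_{h+j}$ for $0\le j\le k$.

*Proof of claim.* The case $j=0$ holds by uniformity. Suppose the claim holds for some $j<k$, and consider level $l=h+j+1$. Lemma 5.2 applies to the equivalence relation with classes
$$\{F_{l-1},G_{l-1}\},\quad\{\mathbf a\},\quad\{A_i,B_i,Z_i\}\ \ (1\le i\le n),\quad\{F_l,G_l\},$$
$$\{y,y'\},\quad\{z_i,z_i'\mid i\text{ even}\},\quad\{z_i,z_i'\mid i\text{ odd}\}.$$
So each of these sets lies within one $\equiv_j$-class. It remains to show that $\mathrm{Tr}_j(F_l)=\mathrm{Tr}_j(G_l)$.

A path from $F_l$ is matched by the path from $G_l$ that, on level $l$, uses the primed states and has $B_i$ in place of $Z_i$. Conversely, a path from $G_l$ is matched by dropping the primes on level $l$, unless it uses $z_1'\to B_n$ there. In that case it has made $2r$ visits to states $z_i'$ before arriving at $B_n$, for some $r\ge1$, with $i$ alternately even and odd. It is then matched by
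$$F_l,\ y,\ z_{2r+2},\ z_{2r+1},\ \dots,\ z_3,\ B_n,$$
followed by the same continuation. This proves the claim.

By the claim and Lemma 5.3, we may redirect the only transition into $G_{h+k}$ to $F_{h+k}$. Now colour each state above level $h+k$ by its level and sort, and give each other state a colour of its own. Equally coloured states have equal labels. States of sort $d_i$ on a common level above $h+k$ have successors of one and the same colour. Each $c$-state of such a level can, within its colour, reach an exit to $\mathbf a$, reach an exit to a $d_n$-state of that level, or continue forever. By Lemma 2.3 the colouring is fully consistent. Hence $M$ is uniform from $h+k+1$. ∎

## 8. A complete logic for the divergence blind case

Theorem 7.1 has no counterpart for $\approx_{dbs}$. To show this, we let coloured traces record transitions that are inspected but not taken.

**Definition 8.1.** A *walk* from $s$ is a finite or infinite sequence of transitions $u_0\to v_0,\ u_1\to v_1,\dots$ with $u_0=s$. Each transition is marked either as a *move*, in which case $u_{i+1}=v_i$, or as a *glance*, in which case $u_{i+1}=u_i$.

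Given a colouring $\mathcal C$, the *extended trace* of the walk starts with $\mathcal C(s)$. It has one further letter for each transition with $\mathcal C(u_i)\ne\mathcal C(v_i)$. Writing $\delta=\mathcal C(v_i)$, this letter is $\delta$ for a move and $\hat\delta$ for a glance.

Colour states by the truth values of $p_1,\dots,p_m$. For regular $\Lambda$, the modality $\langle\Lambda\rangle$ holds in $s$ iff some walk from $s$ has its extended trace in $\Lambda$. Let $\mathcal G$ be the set of all these modalities.

**Lemma 8.2.** *Each $\langle\Lambda\rangle$ is $\approx_{dbs}$-invariant, and is definable in $\mathsf{ECTL}^*$ with depth two.*

*Proof.* Let $\mathcal D$ be a consistent colouring with $\mathcal D(s)=\mathcal D(t)$. We imitate a walk from $s$ by one from $t$, keeping the $\mathcal D$-colours of the current states equal. Transitions within a $\mathcal D$-colour are skipped. For any other transition $u\to v$, consistency provides a path within the colour $\mathcal D(u)$, followed by a transition into the colour $\mathcal D(v)$. Move along this path, and mark the last transition in the way $u\to v$ was marked. As $\mathcal D$ refines the colouring by truth values, the two walks have the same extended trace.

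The moves of a walk form a prefix of a maximal path. The glances available along that path are determined by the formulas $\exists\mathsf X\gamma$, where $\gamma\in\{0,1\}^m$ is read as a conjunction of literals. A finite automaton that reads the values of these formulas and of the $p_i$ can guess the glances, and the point, if any, where the moves stop. It runs an automaton for $\Lambda$ on the resulting letters. So the maximal paths that carry a suitable walk are described by a regular language over formulas of depth at most one. ∎

**Theorem 8.3.** *An $\mathsf{ECTL}^*$ formula is $\approx_{dbs}$-invariant iff it is equivalent to a formula of $\mathsf{TL}(\mathcal G)$.*

*Proof.* "If" follows from Lemma 8.2 and closure under substitution.

"Only if": We extend the transformation that adds a self-loop to each state, used in [GLT09] to express divergence blind validity. Given a structure K and $N\ge1$, let $\mathrm K_N$ have the states of K, called *original*, and a state $(s,t,i)$ with label $\mathcal L(s)$ for each transition $s\to t$ of K and each $1\le i\le N$. Reading $(s,t,0)$ as $t$, its transitions are
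$$s\to s,\qquad s\to(s,t,N),\qquad(s,t,i)\to(s,t,i-1),\qquad(s,t,i)\to s\qquad(1\le i\le N).$$
Give the colour $s$ to both copies of $s$ and to all $(s,t,i)$ with $i\ge1$. Lemma 2.3 shows that $s$ in K is $\approx_{dbs}$-equivalent to $s$ in $\mathrm K_N$.

Let $\Theta$ be a finite list of $\mathsf{TL}(\mathcal G)$ formulas, let $\mathcal C$ colour the states of K by their truth values, and let $1\le k<N$. The *$(\Theta,k)$-view* of an original state $s$ is $\mathcal C(s)$. That of $(s,t,i)$ is the triple $(\mathcal C(s),\mathcal C(t),i)$ if $i\le k$ and $\mathcal C(s)\ne\mathcal C(t)$, and is $\mathcal C(s)$ otherwise.

*Claim.* For each $\mathsf{ECTL}^*$ formula $\varphi$ there are $\Theta$, $k$ and a set $V$ of views such that, for all K and all $N>k$, a state of $\mathrm K_N$ satisfies $\varphi$ iff its $(\Theta,k)$-view is in $V$.

The theorem follows from this. If $\varphi$ is invariant, then $s\models\varphi$ in K iff $s\models\varphi$ in $\mathrm K_{k+1}$, which is the case iff $\mathcal C(s)\in V$. The last condition is a Boolean combination of members of $\Theta$.

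*Proof of claim.* We use induction on $\varphi$. Atomic propositions and negation are trivial. If $\Theta$ is extended and $k$ increased, the new view determines the old one. So finitely many formulas can be given common parameters, which settles conjunction.

Let $\varphi=\exists\Lambda(\varphi_1,\dots,\varphi_m)$, with common parameters $\Theta,k$ for the $\varphi_i$. Since $\mathrm K_N$ is total, there is an $\omega$-regular language $\Lambda'$, independent of K and $N$, such that $\varphi$ holds in a state of $\mathrm K_N$ iff some infinite path from it has its sequence of views in $\Lambda'$.

Choose $e\ge1$ such that, for each colour $\gamma$, the word $\gamma^e$ is idempotent in the transition monoid of a Büchi automaton for $\Lambda'$, where the monoid also records visits to accepting states. Then membership of $\Lambda'$ is unaffected when any number of disjoint factors $\gamma^i$ with $i\ge e$ are lengthened by multiples of $e$. Put $k'=k+e$ and let $N>k'$.

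An *expansion* of an extended trace is formed as follows. The first letter is dropped, and fixes the initial *current colour*. Each later letter $\delta$ or $\hat\delta$, read with current colour $\gamma$, is replaced by a word
$$\gamma^i\,(\gamma,\delta,k)\,(\gamma,\delta,k-1)\cdots(\gamma,\delta,j)\qquad\text{with } i\ge e\text{ and }1\le j\le k.$$
For a letter $\delta$ we require $j=1$, and the current colour becomes $\delta$. If the trace is finite, we append $\gamma^\omega$ for the final current colour $\gamma$. For an original state $s$ the following hold.

(a) *The sequence of views of each infinite path from $s$ in $\mathrm K_N$ is an expansion of an extended trace of $s$ in K.* Cut the path at its original states. Each piece is a self-loop or a descent $(u,v,N),(u,v,N-1),\dots$. Treat a completed descent as a move, and an abandoned descent that reaches index $k$ as a glance. Ignore the other pieces. Since $N>k+e$, each sequence of triples is preceded by at least $e$ copies of the current colour.

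(b) *Each expansion of an extended trace of $s$ becomes the sequence of views of a path from $s$ after its factors $\gamma^i$ are lengthened by suitable multiples of $e$.* Follow a walk with that trace, taking a finite walk if the trace is finite. Complete the descent for a move. For a glance that contributes a letter, abandon the descent at the prescribed index $j$, and skip the other glances. Self-loops adjust the exponents and provide the final $\gamma^\omega$.

For a finite word $w$ of views, let $\Lambda_w$ be the set of extended traces having an expansion $\tau$ with $w\tau\in\Lambda'$. Expansion is a finite-state transduction, so $\Lambda_w$ is regular. Put $\theta_w=\langle\Lambda_w\rangle[\Theta]$. By (a) and (b),
$$s\models\theta_w\text{ in K}\quad\text{iff}\quad w\tau\in\Lambda'\text{ for the views }\tau\text{ of some infinite path from }s\text{ in }\mathrm K_N.\tag{2}$$
In particular, an original state $s$ satisfies $\varphi$ in $\mathrm K_N$ iff $s\models\theta_\varepsilon$ in K, where $\varepsilon$ is the empty word. For a state $u=(s,t,i)$, let $\gamma=\mathcal C(s)$ and $\delta=\mathcal C(t)$. There are two cases.

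- Suppose $\gamma=\delta$ or $i>k'$. We show that $u\models\varphi$ iff $s\models\theta_\varepsilon$. The argument for (a) applies to paths from $u$ as well, and shows that their sequences of views are expansions of extended traces of $s$. This gives "only if". Conversely, let a path from $s$ have views $\tau\in\Lambda'$. By (a), $\tau$ begins with $\gamma^e$. Stepping from $u$ to $s$ and taking the self-loop $e-1$ times first, we obtain a path from $u$ with views $\gamma^e\tau\in\Lambda'$.
- Suppose $\gamma\ne\delta$ and $i\le k'$. For $1\le j\le i$ let $w_j$ be the word of views of $(s,t,i),\dots,(s,t,j)$. It is determined by $\gamma,\delta,i,j$. A path from $u$ either returns to $s$ from some index $j$ or descends to $t$. By (2), $u\models\varphi$ iff $s\models\theta_{w_j}$ for some $j$, or $t\models\theta_{w_1}$.

Let $\Theta'$ extend $\Theta$ with the finitely many $\theta_w$ for which $|w|\le k'$. If the $(\Theta',k')$-view of a state is a triple, it contains all the information used in these two cases. If it is a single colour, then the state is original or falls under the first case, and $\varphi$ is decided by the value of $\theta_\varepsilon$ in that colour. These rules do not depend on K or $N$, which proves the claim. ∎

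**Corollary 8.4.** *Every $\approx_{dbs}$-invariant $\mathsf{CTL}^*$ formula can be composed out of $\approx_{dbs}$-invariant $\mathsf{ECTL}^*$ modalities of depth two.* ∎

By Theorem 3.2 the depth cannot be lowered to one. By Theorem 6.1 the modalities cannot be taken from $\mathsf{CTL}^*$, whatever bound is put on their depth.

## 9. Conclusion

Although $\mathsf{CTL}^*_{-\mathsf X}$ characterises stuttering equivalence, it does not express all $\mathsf{CTL}^*$ properties that respect this equivalence, nor even all such CTL properties. The table records whether some set of invariant modalities of bounded depth expresses all invariant $\mathsf{CTL}^*$ formulas.

| Modalities | $\approx_{dbs}$ | $\approx_s$ and $\approx_\Delta$ |
|---|---|---|
| from $\mathsf{CTL}^*$ | no (Theorem 6.1) | no (Theorem 6.1) |
| from $\mathsf{ECTL}^*$, or with arbitrary properties of paths | yes, with least depth two (Theorems 8.3 and 3.2) | no (Theorem 7.1) |

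The entries in the first row hold already on finite structures. Our proof of the negative entry in the second row uses a countably branching structure.
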